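\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NT}{\mathbb{T}_\theta^2}
\newcommand{\NTn}{\mathbb{T}_\theta^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Prescribing the heat kernel expansion of noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Laplacians of curved metrics on noncommutative tori and ask
which small-time expansions their heat traces can have. In dimension at least
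three, every formal series with a positive leading coefficient occurs as soon
as the algebra is not commutative. On an irrational two torus, any non-flat
conformal metric can be given arbitrary integrated terms $a_4, a_6, \dots$ by
replacing its conformal modulus with a nearby element of the algebra, without
changing the volume form or the Gauss-Bonnet term. In particular the integral
of $a_4$ can be negative, and there are curved noncommutative tori whose heat
trace agrees to all orders with that of a flat torus. On simple tori, the
metrics with prescribed coefficients for all positive powers of the time are
norm dense among all metrics. Finally, in high enough dimension, any finite
number of the local terms $a_2, a_4, \dots$ can vanish identically while the
next one does not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A noncommutative space has no points at which to evaluate a curvature tensor,
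and its curvature is therefore defined through the spectrum. For a Laplacian
$\triangle$ on a noncommutative torus $\NTn$ with canonical trace $\vphi_0$,
one writes, as $t \to 0^+$,
\begin{equation} \label{heatexp}
\Tr\left(a\, e^{-t\triangle}\right) \sim
t^{-n/2} \sum_{k \geq 0} \vphi_0(a\, a_{2k})\, t^k,
\qquad a \in C^\infty(\NTn),
\end{equation}
and regards $a_0$ as the volume form, $a_2$ as the scalar curvature, and the
following terms as higher curvature invariants. The numbers
\[
c_k = \vphi_0(a_{2k})
\]
depend only on the eigenvalues of $\triangle$.

\smallskip

For conformally flat metrics on the two torus, Connes and Tretkoff \cite{CT}
proved the Gauss-Bonnet theorem $c_1=0$, and $a_2$ was calculated in
\cite{CM, FK}. Connes and Fathizadeh \cite{CF} calculated $a_4$, and deduced
it for products of two such tori. They proposed this term as the way to reach
the Riemann curvature beyond the conformally flat case. The term $a_2$ has been
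studied for wider classes of metrics in \cite{DS, IM, GK}. General metrics and
their Laplacians were defined in \cite{Ros, HP}, and the existence of a full
expansion for an arbitrary metric tensor was proved in \cite{SZ}. These works
provide formulas for the coefficients. They leave open what the coefficients
say about the metric.

\smallskip

In the classical case they say a great deal, because of positivity. On a
closed surface $c_2 = \frac{1}{60\pi}\int K^2$, where $K$ is the Gaussian
curvature. In every dimension $n \leq 5$ one has $c_2 \geq 0$, with equality
only for flat metrics \cite{Tan, GilBook}. In all dimensions, the part of
$(-1)^k c_k$ that involves the most derivatives is a sum of squares for $k\geq 3$
\cite{GilLead}. Positivity of this kind underlies the compactness of
isospectral sets of surfaces \cite{OPS}.

\smallskip

Our main result is that on noncommutative tori no such constraint survives. If
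$n \geq 3$ and the algebra is not commutative, then every real sequence
$c_0, c_1, c_2, \dots$ with $c_0>0$ comes from the Laplace-Beltrami operator
of a Riemannian metric. On an irrational two torus, $c_2, c_3, \dots$ can be
prescribed by an arbitrarily small change of the conformal structure of any
non-flat metric of \cite{CT}. In both cases there are curved metrics with
$c_k=0$ for all $k \geq 1$.

\smallskip

The cause can be described briefly. On an ordinary flat torus, the shear
$\xi_1 \mapsto \xi_1 + B(x_1)\xi_2$ is a change of coordinates and has no
effect on the expansion. If $B$ does not commute with the Weyl factor, undoing
the shear conjugates that factor by a unitary built from a primitive of $B$.
The shear thus acts like a change of the Weyl factor with one derivative less.
The leading terms of the $c_k$ alternate in sign, so this shift reverses all
their signs. Having both signs at every order, we can correct the coefficients
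one after another.

\smallskip

The closest earlier construction is that of van den Berg, Gilkey and Kirsten
\cite{BGK}, who add perturbations of rapidly increasing frequencies to a
classical metric to make its heat coefficients grow arbitrarily fast. We use
the same kind of series, which is in the spirit of Borel's lemma and of Nash's
iteration \cite{Nash}. The second variation of a heat trace by Duhamel's
formula is also classical, see \cite{BV}. The new ingredient is the existence
of perturbations of the opposite sign.

\smallskip

In Section \ref{PrelSec} we recall the metrics, their Laplacians and the
formula for the terms $a_{2k}$. The theorems are stated in Section
\ref{MainSec}. In Section \ref{MethodSec} we find the effect of a high frequency
perturbation on the $c_k$, and reduce the theorems to a question of signs.
These signs are calculated in Section \ref{SignSec} for metrics with commuting
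entries. We treat the two torus in Section \ref{TwoSec}, higher dimensional
tori in Section \ref{HigherSec}, arbitrary metrics in Section \ref{DenseSec},
and the local terms in Section \ref{LocalSec}. Section \ref{ConclusionsSec}
discusses what remains open. The appendix contains a short derivation of
\eqref{heatexp}.

\section{Preliminaries}
\label{PrelSec}

Let $\theta$ be a real antisymmetric $n \times n$ matrix. The $C^*$-algebra
$C(\NTn)$ is generated by unitaries $U_1, \dots, U_n$ with
$U_kU_j = e^{2\pi i\theta_{jk}}U_jU_k$. We write
$U^m = U_1^{m_1}\cdots U_n^{m_n}$, and $\A = C^\infty(\NTn)$ for the algebra of
series in the $U^m$ with rapidly decaying coefficients. The torus action, the
derivations and the trace are given by
\[
\alpha_s(U^m) = e^{is\cdot m}U^m, \qquad \delta_j(U^m) = m_jU^m, \qquad
\vphi_0\Big(\sum x_mU^m\Big) = x_0.
\]
The $C^k$ norm of $x\in\A$ is $\max_{|\beta| \leq k}\|\delta^\beta x\|$, and
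$\mathcal{H}_0$ is the GNS space of $\vphi_0$. The standard basis of $\R^n$ is
$\be_1, \dots, \be_n$.

\smallskip

By a \emph{metric} we mean a pair $(G, \nu)$, where $G = (G^{ij}) \in M_n(\A)$
is positive and invertible with selfadjoint entries, and $\nu \in \A$ is
positive and invertible. The matrix $G$ is the metric on covectors and $\nu$
is the volume form. The Laplacian and its principal symbol are
\[
\triangle = \sum_{i,j} D_i^*\, G^{ij} D_j, \qquad
D_j = \nu^{1/2}\delta_j\,\nu^{-1/2}, \qquad
\sigma(\xi) = \sum_{i,j} G^{ij}\xi_i\xi_j.
\]
This is the operator of \cite{HP}, transported to $\mathcal{H}_0$. It is
elliptic, selfadjoint and non-negative. We call the metric \emph{Riemannian} if
$g = G^{-1}$ also has selfadjoint entries and
$\nu = \exp\big(\frac12 \sum_i (\log g)_{ii}\big)$. Then $\triangle$ is the
Laplace-Beltrami operator of $g$ in the sense of \cite{HP}.

\smallskip

Replacing $D_j$ by $D_j + \xi_j$ gives an operator
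$\triangle(\xi) = \sigma(\xi) + \triangle_1(\xi) + \triangle$, where
$\triangle_1(\xi)$ is linear in $\xi$. Define $r_j(\xi,\lambda) \in \A$ by
$r_{-1}=0$ and
\begin{equation} \label{recursion}
r_0 = (\sigma(\xi)-\lambda)^{-1}, \qquad
r_j = -r_0\big(\triangle_1(\xi)\, r_{j-1} + \triangle\, r_{j-2}\big).
\end{equation}
Thus $\sum r_j$ is the formal expansion of $(\triangle(\xi)-\lambda)^{-1}1$ by
the number of derivatives. The expansion \eqref{heatexp} holds with
\begin{equation} \label{a2k}
a_{2k} = \frac{1}{2\pi i}\int_{\R^n}\int_{\mathcal{C}} e^{-\lambda}\,
r_{2k}(\xi,\lambda)\, d\lambda\, d\xi,
\end{equation}
where $\mathcal{C}$ surrounds $[0,\infty)$ clockwise, see Appendix
\ref{AppSec}. When $\nu$ is fixed we write $a_{2k}(G)$ and $c_k(G)$. We need
two simple consequences of this formula.

\begin{lemma} \label{structure}
For fixed $\nu$, the number $c_k(G)$ is a finite sum of terms
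\[
M(G)\big[\delta^{\beta_1}y_1, \dots, \delta^{\beta_s}y_s\big], \qquad
\beta_i \neq 0, \quad \sum|\beta_i| = 2k,
\]
where each $y_i$ is $\nu^{\pm1/2}$ or an entry of $G$, and $M(G)$ is a bounded
multilinear form on $C(\NTn)$ that depends smoothly on $G$ for the norm
topology. The differential of $c_k$ at $G$ has the form
$f \mapsto \sum\vphi_0(z_{ij}f^{ij})$ with $z_{ij} \in \A$.
\end{lemma}

\begin{proof}
By \eqref{recursion} and $\delta_i(r_0) = -r_0\delta_i(\sigma)r_0$, the element
$r_{2k}$ is a sum of monomials in $\xi$ times words in $r_0$ and the
$\delta^\beta y$, with $2k$ derivatives in all. Locally uniformly in $G$, the
spectrum of $\sigma(\xi)$ lies in a segment $[c|\xi|^2, C|\xi|^2]$ with $c>0$.
Take the contour at distance $1$ from this segment. There $\|r_0\| \leq 1$ and
$|e^{-\lambda}| \leq e^{1-c|\xi|^2}$. So the integrals in \eqref{a2k}, and their
derivatives in $G$, converge in norm, and for smooth data in every $C^l$ norm.
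This proves the first claim. The second follows from the trace property and
integration by parts.
\end{proof}

\begin{lemma} \label{locality}
Suppose that $\nu$ and the entries of $G$ are functions of $U_1$. Then the
$a_{2k}(G)$ are the functions that the same coefficients give on the ordinary
torus. Let $J$ be an open arc of the circle, and $(G',\nu)$ a metric with
$f(U_1)\,\delta^\beta(G'-G) = 0$ for all $\beta$ and all $f \in C_c(J)$. Then
$f(U_1)\,a_{2k}(G') = f(U_1)\,a_{2k}(G)$ for these $f$.
\end{lemma}

\begin{proof}
For $G$ the recursion takes place among the functions of $U_1$, and does not
involve $\theta$. We have $fr_0(\sigma'-\lambda) = f$, so $fr_0' = fr_0$. Hence
multiplying $f$ on the right by any letter of a word in $r'_{2k}$ gives the same
result as for $G$, and this result is again in $C_c(J)$.
\end{proof}

\section{The heat expansions that occur}
\label{MainSec}

We start with the two torus. For selfadjoint $h, B \in C^\infty(\NT)$ put
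\[
\partial_B = \delta_1 + (B+i)\,\delta_2, \qquad
\triangle_{h,B} = e^{h/2}\,\partial_B^*\,\partial_B\, e^{h/2}.
\]
This is the Laplacian of the metric
\begin{equation} \label{twometric}
\sigma(\xi) = e^{h/2}\big((\xi_1+B\xi_2)^2+\xi_2^2\big)e^{h/2}, \qquad
\nu = e^{-h}.
\end{equation}
For $B=0$ it is the operator of \cite{CT, CF}. In general the conformal modulus
is the element $B+i$ of the algebra.

\begin{theorem} \label{TwoThm}
Let $n=2$, let $\theta_{12}$ be irrational, and let $h = h^* \in \A$ be
non-scalar. For any real numbers $\gamma_2, \gamma_3, \dots$ there is
$B = B^* \in \A$, arbitrarily small in the $C^1$ norm, such that
\[
\Tr\left(e^{-t\triangle_{h,B}}\right) \sim
\frac{\pi\,\vphi_0(e^{-h})}{t} + \sum_{k \geq 2}\gamma_k\,t^{k-1}.
\]
If $\gamma_2, \dots, \gamma_N$ are the coefficients of $\triangle_{h,0}$, then
$B$ can be taken arbitrarily small in the $C^N$ norm.
\end{theorem}

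In higher dimensions there is no Gauss-Bonnet constraint, and the answer is
complete. The next theorem applies in particular to the algebras of the four
tori of \cite{CF}.

\begin{theorem} \label{HigherThm}
Let $n \geq 3$ and suppose that $C(\NTn)$ is not commutative. For any real
numbers $\gamma_0 > 0, \gamma_1, \gamma_2, \dots$ there is a Riemannian metric
on $\NTn$ with $a_2 \neq 0$ and
\[
\Tr\left(e^{-t\triangle}\right) \sim t^{-n/2}\sum_{k \geq 0}\gamma_k\,t^k.
\]
Moreover, every $C^\infty$ neighborhood of the standard flat metric contains a
Riemannian metric with $a_2 \neq 0$ and
$\Tr(e^{-t\triangle}) = (\pi/t)^{n/2} + O(t^\infty)$.
\end{theorem}

The phenomenon is present near every metric, whether or not its entries commute.

\begin{theorem} \label{DenseThm}
Let $n \geq 2$ and suppose that $C(\NTn)$ is simple. For any real numbers
$\gamma_k$, $k > n/2$, the metrics $(G,\nu)$ with $c_k = \gamma_k$ for all
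$k > n/2$ are norm dense among all metrics.
\end{theorem}

Finally, the local terms themselves can be prescribed to any finite order.

\begin{theorem} \label{LocalThm}
Let $N \geq 1$ and $n \geq 4N+4$, and suppose that $C(\NTn)$ is not commutative.
For any real numbers $\gamma_1, \dots, \gamma_N$ there is a Riemannian metric on
$\NTn$ for which every $a_{2k}$ is a scalar and
\[
a_2 = \gamma_1, \quad a_4 = \gamma_2, \quad \dots, \quad a_{2N} = \gamma_N.
\]
\end{theorem}

\section{The method and tools for prescribing the coefficients}
\label{MethodSec}

Throughout this section $\nu$ is fixed.

\subsection{Waves of high frequency}

A \emph{wave} is a pair $(w,p)$, where $w = (w^{ij})$ is a symmetric matrix with
entries in $\A$ and $p \in \R^n \setminus \{0\}$. We write
$w(\xi',\xi) = \sum \xi_i'\,w^{ij}\xi_j$. Given a metric $(G,\nu)$, let
$q_j(w,p)$ be the part of degree $2j$ in the Taylor series at $p=0$ of
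\begin{equation} \label{Hdef}
H(w,p) = \int_{\R^n}\int_0^1 \vphi_0\Big(e^{-s\sigma(\xi+p)}\,w(\xi+p,\xi)\,
e^{-(1-s)\sigma(\xi)}\,w(\xi+p,\xi)^*\Big)\,ds\,d\xi.
\end{equation}
It is real, and $q_j(w,sp) = s^{2j}q_j(w,p)$.

\smallskip

For each $p$ we choose $m = m(R) \in \Z^n$ such that, as $R \to \infty$,
\begin{equation} \label{lattice}
m/R \to p, \qquad \theta m \to 0 \ \text{ in } \R^n/\Z^n.
\end{equation}
This is possible. Indeed, by compactness of $\R^n/\Z^n$, finitely many translates
of $\{m : \operatorname{dist}(\theta m,\Z^n) < \eta\}$ cover $\Z^n$ for each
$\eta>0$, and we let $\eta$ tend to $0$ slowly. If $p$ lies on a coordinate axis,
the same argument lets us take $m$ on that axis, and we do so. By
\eqref{lattice}, $U^mx(U^m)^* \to x$ in $\A$ for every $x \in \A$.

\begin{proposition} \label{HighFreq}
Let $(w_d,p_d)$, $1 \leq d \leq D$, be waves with distinct lengths $|p_d|$, and
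choose $m_d$ as in \eqref{lattice}. Let $\vep = R^{-l}$ with $l \geq 1$. For
$\tau \in (0,\infty)^D$ consider symmetric matrices with selfadjoint entries
\begin{equation} \label{perturb}
G_{R,\tau} = G + \vep\sum_d \sqrt{\tau_d}\,
\big(w_{d,R}U^{m_d} + (w_{d,R}U^{m_d})^*\big) + \vep^2Y_{R,\tau}.
\end{equation}
Assume that $w_{d,R} \to w_d$ in $M_n(\A)$, that $Y_{R,\tau}\in M_n(\A)$ is
continuous in $\tau$, and that $\|\delta^\beta Y_{R,\tau}\| = O(R^{|\beta|})$ for
all $\beta$, locally uniformly in $\tau$. Then, locally uniformly in $\tau$,
$c_0(G_{R,\tau}) - c_0(G) = O(\vep^2)$ and
\[
c_j(G_{R,\tau}) - c_j(G) =
\vep^2R^{2j}\Big(\sum_d \tau_d\,q_j(w_d,p_d) + o(1)\Big), \qquad j \geq 1.
\]
\end{proposition}

\begin{proof}
Put $f = G_{R,\tau}-G$, so that $\|\delta^\beta f\| = O(\vep R^{|\beta|})$. We
apply Taylor's formula to $s \mapsto c_j(G+sf)$ on $[0,1]$. By Lemma
\ref{structure}, the third derivative is $O(\vep^3R^{2j})$. The first order term
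is $O(\vep R^{-\infty}) + O(\vep^2) = O(\vep^2)$, because the Fourier coefficients
of a bounded family in $\A$ decay rapidly. The second order term is
$O(\vep^2R^{2j})$, which settles the case $j=0$.

\smallskip

In the second order term we may discard everything that contains $Y_{R,\tau}$, or a
derivative of $G$, $\nu^{\pm1/2}$ or $w_{d,R}$. This costs
$O(\vep^2R^{2j-1})$. What is left is $\vep^2R^{2j}$ times a finite sum of integrals
in $(\xi,\lambda)$ of terms
\[
e^{-\lambda}\sqrt{\tau_d\tau_{d'}}\,(\pm m_d/R)^\beta(\pm m_{d'}/R)^{\beta'}\,
\vphi_0\big(X_0\,(U^{m_d})^{\pm1}X_1\,(U^{m_{d'}})^{\pm1}X_2\big),
\]
where $|\beta|+|\beta'| = 2j$ and the $X_i$ converge in norm as $R \to \infty$. By
\eqref{lattice} the two unitaries can be brought together with an error $o(1)$.
If their product is not $1$, its frequency tends to infinity and the trace tends
to zero. By dominated convergence, the limit is the sum over $d$ of $\tau_d$ times
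the second order term of $c_j$ in the following model, with $(w,p) = (w_d,p_d)$.
The algebra is $C^\infty(\R/2\pi\Z, C(\NTn))$, the derivations are
$-ip_k\,d/dx$, and the trace is the mean of $\vphi_0$. The metric $(G,\nu)$ is
constant in $x$, and the perturbation is $we^{ix}+w^*e^{-ix}$.

\smallskip

In this model the number of derivatives is the degree in $p$. The unperturbed
operator $\triangle(\xi)$ acts on multiples of $e^{\pm ix}$ by $\sigma(\xi\pm p)$.
Write $V(\xi) = w(\xi+p,\xi)$. By the Neumann series, the mean of the second order
part of $(\triangle(\xi)-\lambda)^{-1}1$ is
\begin{align*}
& r_0(\xi)\,V(\xi)^*\,r_0(\xi+p)\,V(\xi)\,r_0(\xi) \\
& \qquad + r_0(\xi)\,V(\xi-p)\,r_0(\xi-p)\,V(\xi-p)^*\,r_0(\xi).
\end{align*}
We apply $\vphi_0$ and, in view of the integration over $\xi$, replace $\xi$ by
$\xi+p$ in the second term. The result is
$\partial_\lambda\,\vphi_0\big(r_0(\xi+p)Vr_0(\xi)V^*\big)$. Integrating by parts in
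$\lambda$ and using
\[
\frac{1}{2\pi i}\int_{\mathcal{C}}\frac{e^{-\lambda}\,d\lambda}{(x-\lambda)(y-\lambda)}
= \int_0^1 e^{-sx-(1-s)y}\,ds,
\]
we obtain $H(w,p)$. Its part of degree $2j$ is $q_j(w,p)$.
\end{proof}

\subsection{Correcting finitely many coefficients}

Fix $1 \leq j_0 \leq k$. We say that a family of waves has \emph{both signs} on
$[j_0,k]$ if each $q_j$, $j_0 \leq j \leq k$, takes a positive and a negative value
on the family. Write $q = (q_{j_0}, \dots, q_k)$.

\begin{lemma} \label{Span}
Suppose that a family of waves has both signs on $[j_0,k]$. Then among the waves
$(w,sp)$, with $(w,p)$ in the family and $s>0$, there are $D \leq 2(k-j_0+1)$ waves
$(w_d,p_d)$ with distinct lengths $|p_d|$ such that the vectors $q(w_d,p_d)$ generate
$\R^{k-j_0+1}$ as a convex cone.
\end{lemma}

\begin{proof}
If the cone generated by all the $q(w,sp)$ were proper, there would be $y \neq 0$ with
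$\sum_j y_js^{2j}q_j(w,p) \geq 0$ for all $s>0$ and all $(w,p)$ in the family. Let $j$
be the largest index with $y_j \neq 0$. Letting $s \to \infty$ gives
$y_jq_j(w,p) \geq 0$ on the family, a contradiction. By a theorem of Steinitz, a set
that generates $\R^N$ as a convex cone has a subset of at most $2N$ elements that does
so \cite{Dav}. This property is open, so the lengths can be made distinct.
\end{proof}

\begin{lemma} \label{Correct}
In Proposition \ref{HighFreq}, suppose that the $q(w_d,p_d)$ generate $\R^{k-j_0+1}$ as
a convex cone. Let $y_{j_0}, \dots, y_k$ be real numbers with $y_j = 0$ for $j<l$. Then
for all large $R$ there is $\tau$, in a fixed compact subset of $(0,\infty)^D$, with
\[
c_j(G_{R,\tau}) = c_j(G) + y_j, \qquad j_0 \leq j \leq k.
\]
The same holds with $c_j/c_0$ in place of $c_j$.
\end{lemma}

\begin{proof}
Let $F_R(\tau)$ have components $(c_j(G_{R,\tau})-c_j(G))/(\vep^2R^{2j})$. It converges
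locally uniformly to the linear map $F(\tau) = \sum\tau_d\,q(w_d,p_d)$. We must solve
$F_R(\tau) = z_R$, where $z_R = (y_jR^{2l-2j})_j$ has a limit $z$. The vector
$z - F(1,\dots,1)$ is a non-negative combination of the $q(w_d,p_d)$, so $z = F(\tau^0)$
with all $\tau^0_d \geq 1$. Let $S$ be a linear right inverse of $F$. On a small closed
ball around $0$, the continuous map
\[
x \mapsto x + z_R - F_R(\tau^0+Sx)
\]
tends uniformly to $0$. For large $R$ it has a fixed point, by Brouwer's theorem. For
the ratios, $F$ is replaced by $F/c_0(G)$, since $c_0$ changes only by $O(\vep^2)$.
\end{proof}

\subsection{Correcting all the coefficients}

We use families of the form
\begin{equation} \label{family}
G[b] = G + \Lambda(b) + \Gamma(b), \qquad b \in \A^r.
\end{equation}
Here $\Lambda$ and $\Gamma$ are symmetric matrices. Their entries are homogeneous
noncommutative polynomials in $b$, of degrees one and two, which are selfadjoint when $b$
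is. The coefficients of these polynomials are smooth elements of the $C^*$-algebra
generated by $\nu$ and the $G^{ij}$.

\begin{proposition} \label{Iterate}
Let $j_0 \geq 1$. Let $E_k$, $k \geq j_0$, be selfadjoint elements of $\A$ which commute
with $\nu$ and the $G^{ij}$, and satisfy $E_kE_{k'} = 0$ for $k \neq k'$. Suppose that for
each $k$ some family of waves $(\Lambda(E_kvE_k),p)$, with $v \in \A^r$, has both signs on
$[j_0,k]$ for the metric $(G,\nu)$. Then for any real numbers $\gamma_j$ there is a
selfadjoint $b \in \A^r$ with
\[
c_j(G[b]) = \gamma_j, \qquad j \geq j_0.
\]
If $N \geq j_0-1$ and $c_j(G) = \gamma_j$ for $j_0 \leq j \leq N$, then $b$ can be taken
arbitrarily small in the $C^N$ norm. The same holds with $c_j/c_0$ in place of $c_j$.
\end{proposition}

\begin{proof}
The condition on $N$ is empty for $N = j_0-1$, so we may assume it. Fix a small $\eta>0$. For
$k>N$ we construct selfadjoint $b_k \in E_k\A^rE_k$, of $C^{k-1}$ norm less than
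$2^{-k}\eta$, such that $G_k = G[b_{N+1}+\dots+b_k]$ satisfies $c_j(G_k) = \gamma_j$ for
$j_0 \leq j \leq k$. We start from $G_N = G$.

\smallskip

Suppose that $G_{k-1}$ is constructed. The difference $G_{k-1}-G$ is annihilated on both
sides by $E_k$, and $E_k$ commutes with $G$. Hence $e^{-s\sigma(\xi)}E_k$ is the same for the
two metrics, and so are the numbers $q_j$ of the given waves. Choose
$(\Lambda(E_kv_dE_k),p_d)$ by Lemma \ref{Span}, and put
\begin{equation} \label{bk}
b_k = R^{-k}\sum_d\sqrt{\tau_d}\;E_k\big(v_dU^{m_d}+(v_dU^{m_d})^*\big)E_k.
\end{equation}
By orthogonality $G_k = G_{k-1}+\Lambda(b_k)+\Gamma(b_k)$. This has the form \eqref{perturb}
with $l=k$. Apply Lemma \ref{Correct} with $y_j=0$ for $j<k$ and
$y_k = \gamma_k-c_k(G_{k-1})$. The $C^{k-1}$ norm of $b_k$ is $O(1/R)$, so a large $R$
completes the step.

\smallskip

The series $b = \sum b_k$ converges in $\A^r$. Each $c_j$ is continuous for the $C^\infty$
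topology by Lemma \ref{structure}, and the result follows.
\end{proof}

\section{Calculation of the signs for metrics with commuting entries}
\label{SignSec}

Suppose that the $G^{ij}$ lie in a commutative subalgebra $C(X)$, so that $\sigma$ is a family
of positive quadratic forms $\sigma_x$, $x \in X$. Let $w = vS$, where $v \in \A$ and $S$ is a
complex symmetric bilinear form. There is a positive measure $\mu_v$ on $X\times X$, non-zero if
$v \neq 0$, with
\[
\vphi_0(f\,v\,f'\,v^*) = \int f(x)f'(y)\,d\mu_v(x,y), \qquad f,f' \in C(X).
\]
Therefore
\begin{equation} \label{doubleint}
q_j(vS,p) = \int q_j(\sigma_x,\sigma_y;S,p)\,d\mu_v(x,y),
\end{equation}
where $q_j(\sigma,\sigma';S,p)$ is the part of degree $2j$ of the Gaussian integral
\[
\int_{\R^n}\int_0^1|S(\xi+p,\xi)|^2\,e^{-s\sigma(\xi+p)-(1-s)\sigma'(\xi)}\,ds\,d\xi.
\]
In the next lemma $\xi = (\xi_1,\eta)$, the wave vector is $p\,\be_1$, and $q_j$ denotes the
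coefficient of $p^{2j}$.

\begin{lemma} \label{Signs}
Let $\sigma = \kappa\xi_1^2+Q(\eta)$ and $\sigma' = \kappa'\xi_1^2+Q'(\eta)$ be positive definite.
Let $\ell$ be a non-zero complex linear form.
\begin{enumerate}
\item If $S \neq 0$ involves only the variables $\eta$, then $(-1)^jq_j>0$ for $j \geq 1$.
\item If $S = \xi_1'\ell(\eta)+\xi_1\ell(\eta')$, $\kappa = \kappa'$ and $Q \neq Q'$, then
$(-1)^jq_j<0$ for $j \geq 1$.
\end{enumerate}
Now let $n=2$, $\sigma = \kappa|\xi|^2$ and $\sigma' = \kappa'|\xi|^2$.
\begin{enumerate}
\item[(3)] If $S = \xi_1'\eta+\xi_1\eta'$ and $\kappa \neq \kappa'$, then $(-1)^jq_j<0$ for
$j \geq 2$.
\item[(4)] If $S = \xi_1'\xi_1-\eta'\eta$ and $\kappa = \kappa'$, then $(-1)^jq_j>0$ for
$j \geq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
L = s\kappa+(1-s)\kappa', \qquad u = s\kappa/L, \qquad x = u(1-u), \qquad y = \xi_1+up.
\]
Then $s\kappa(\xi_1+p)^2+(1-s)\kappa'\xi_1^2 = Ly^2+Lxp^2$. In case (1) the integral is a positive
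mixture of the functions $e^{-Lxp^2}$, which proves the claim.

\smallskip

In cases (2) and (3) we have $S(\xi+p\be_1,\xi) = (2y+(1-2u)p)\,\ell(\eta)$, with
$\ell(\eta)=\eta$ in case (3). Integration in $y$ gives
\begin{equation} \label{keyidentity}
\sqrt{\frac{\pi}{L}}\Big(\frac{2}{L}+(1-2u)^2p^2\Big)e^{-Lxp^2}
= \sqrt{\pi}\sum_{j \geq 0}\frac{(-1)^{j+1}L^{j-3/2}}{(j+1)!}\,
\frac{d^2(x^{j+1})}{du^2}\,p^{2j}.
\end{equation}
We have $ds = L^2\,du/(\kappa\kappa')$. For $j \geq 1$ we can integrate by parts twice without
boundary terms, and find
\[
q_j = \frac{(-1)^{j+1}\sqrt{\pi}}{(j+1)!\,\kappa\kappa'}\int_0^1x^{j+1}\,
\frac{d^2}{du^2}\big(L^{j+1/2}I\big)\,du,
\qquad I = \int|\ell(\eta)|^2e^{-sQ-(1-s)Q'}\,d\eta.
\]
In case (2), $L$ is constant, $u=s$, and $I$ is strictly convex in $s$. In case (3), $I$ is a
positive multiple of $L^{-3/2}$, and
\[
L^{j-1} = \big(u/\kappa+(1-u)/\kappa'\big)^{1-j}
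\]
is strictly convex in $u$ for $j \geq 2$.

\smallskip

In case (4) we may take $\kappa=1$ by scaling. Then
$S(\xi+p\be_1,\xi) = y^2-\eta^2+(1-2u)py-xp^2$, and the integral equals
\[
\pi\int_0^1\Big(1+\tfrac12(1-2u)^2p^2+x^2p^4\Big)e^{-xp^2}\,du.
\]
By \eqref{keyidentity}, the first two terms contribute nothing in positive degree. Hence
$q_j = \frac{(-1)^j\pi}{(j-2)!}\int_0^1x^j\,du$ for $j \geq 2$.
\end{proof}

\begin{remark}
Case (4) gives a check on the normalizations. On the ordinary two torus take $h=0$ and
$B = 2\vep\cos(m\cdot x)$ with $m_1=m_2$. Then $K = \pm\vep|m|^2\cos(m\cdot x)$ to first order, so
$\frac{1}{60\pi}\int K^2 = \pi\vep^2|m|^4/30$ to second order. This agrees with Proposition
\ref{HighFreq} and the value $q_2 = \pi/30$. Cases (2) and (3) need $\mu_v$ to charge pairs
$x \neq y$, which cannot happen in a commutative algebra.
\end{remark}

\section{The noncommutative two torus}
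\label{TwoSec}

We first check that the volume and the Gauss-Bonnet term do not depend on $B$. For $h=0$ the
vanishing of $c_1$ is a case of the Gauss-Bonnet theorem of \cite{GK}.

\begin{lemma} \label{GB}
For $\triangle_{h,B}$ we have $a_0 = \pi e^{-h}$ and $c_1 = 0$.
\end{lemma}

\begin{proof}
An even function $f$ of degree $-2$ on $\R^2$ satisfies $\int_{S^1}f = 2\int_\R f(u,1)\,du$. Hence
\[
a_0 = \int e^{-\sigma(\xi)}\,d\xi = \frac12\int_{S^1}\sigma^{-1}
= e^{-h/2}\int_\R\big((u+B)^2+1\big)^{-1}du\;e^{-h/2} = \pi e^{-h}.
\]

For $c_1$ we use the noncommutative residue $\Res$, the integral over $S^1$ of $\vphi_0$ of the
symbol of degree $-2$. It is a trace \cite{Pon}. For a differential operator $P$, the residue of
$\Tr(P\triangle^{-z})$ at $z=1$ is $\frac12\Res(P\triangle^{-1})$ \cite[Proposition 4.8]{LP}. By
the Mellin transform, this is the coefficient of $t^{-1}$ in $\Tr(Pe^{-t\triangle})$. Take
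$\triangle = \triangle_{h,sB}$ and $\partial = \partial_{sB}$. Since
$\frac{d}{ds}\Tr(e^{-t\triangle}) = -t\Tr(\dot\triangle e^{-t\triangle})$, the trace property gives
\[
-2\,\frac{dc_1}{ds} = \Res(\dot\triangle\triangle^{-1})
= \Res\big(\dot\partial\,\partial^{-1}\big)+\Res\big(\dot\partial^*(\partial^*)^{-1}\big),
\]
where the inverses are parametrices. The symbol $f$ of degree $-2$ of
$\dot\partial\,\partial^{-1}$ is a sum of products of monomials in $\xi$, elements of $\A$, and
factors $(\xi_1+(sB+i)\xi_2)^{-1}$. So $f$ is even, and $f(u,1)$ is holomorphic for $\Im u>-1$ and
$O(|u|^{-2})$ at infinity. Its integral over $\R$ vanishes by Cauchy's theorem. The other residue
vanishes in the same way, using the lower half-plane. Thus $c_1$ has the same value as for $B=0$,
which is $0$ by \cite{CT}.
\end{proof}

We will use some standard facts about a simple noncommutative torus. It is infinite dimensional and
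has real rank zero \cite{EE, Phi}. So the corner of any non-zero projection contains infinitely many
mutually orthogonal copies of $M_2(\C)$. Since $\A$ is dense and closed under holomorphic functional
calculus, finite systems of matrix units can be approximated by such systems in $\A$. If the
projection is smooth, the copies can therefore be chosen in $\A$.

\begin{proof}[Proof of Theorem \ref{TwoThm}]
The metrics \eqref{twometric} form a family \eqref{family} in the variable $B$, with
\[
\Lambda(v) = e^{h/2}ve^{h/2}\,S, \qquad S = \xi_1'\xi_2+\xi_1\xi_2'.
\]
Here $X$ is the spectrum of $h$, and $\sigma_x = e^x|\xi|^2$. By Lemma \ref{Signs} (3),
\[
(-1)^jq_j(\sigma_x,\sigma_y;S,\be_1)<0 \qquad (x \neq y,\ j \geq 2).
\]
A rotation by $\pi/4$ takes $S$ to the form in Lemma \ref{Signs} (4). By continuity, for each $k$
there is $\eta_k>0$ such that, for $x,y \in X$,
\[
(-1)^jq_j(\sigma_x,\sigma_y;S,\be_1+\be_2)>0 \qquad (|x-y|<\eta_k,\ 2 \leq j \leq k).
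\]

We choose mutually orthogonal non-zero selfadjoint elements $f_k,f_k' \in \A$, $k \geq 2$, which
commute with $h$. If $X$ is infinite, we take smooth functions of $h$ supported in pairwise disjoint
intervals that meet $X$, the interval of $f_k$ being shorter than $\eta_k$. If $X$ is finite, it has
at least two points. We then take orthogonal projections $f_k$ under the spectral projection of one
point, and $f_k'$ under that of another.

\smallskip

Put $E_k = f_k+f_k'$. By simplicity there is $z \in \A$ with $f_k^2z(f_k')^2 \neq 0$. The elements
\[
v^+ = E_kf_kE_k = f_k^3, \qquad v^- = E_k(f_kzf_k')E_k = f_k^2z(f_k')^2
\]
are non-zero. The measure $\mu_{v^+}$ is carried by $|x-y|<\eta_k$, and $\mu_{v^-}$ by $x \neq y$. The
factors $e^{h/2}$ only multiply these measures by $e^{x+y}$. By \eqref{doubleint}, the two waves
$(\Lambda(v^+),\be_1+\be_2)$ and $(\Lambda(v^-),\be_1)$ have both signs on $[2,k]$. Proposition
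\ref{Iterate} with $j_0=2$ and Lemma \ref{GB} now give the theorem.
\end{proof}

\begin{remark}
Take $h = U_1+U_1^*$, all $\gamma_k=0$, and all the intervals above inside $(0,2)$. By Lemma
\ref{locality}, on the arc where $h<0$ the term $a_2$ keeps its classical value, a non-zero multiple of
$h''$. This gives a two torus with non-zero curvature and heat trace
$\pi\vphi_0(e^{-h})/t+O(t^\infty)$.
\end{remark}

\section{Noncommutative tori of dimension at least three}
\label{HigherSec}

After renumbering the generators we may assume $\theta_{12} \notin \Z$. We identify functions on the
circle with functions of $U_1$. Then $U_2fU_2^* = f\circ T$ for a rotation $T \neq \mathrm{id}$.

\begin{proof}[Proof of Theorem \ref{HigherThm}]
Let $\nu = 1+\frac{s}{2}(U_1+U_1^*)$ with $0<s<1$. For $B = B^* \in \A$ define $G[B]$ by
\[
\sigma(\xi) = \nu^{-2}\xi_1^2+(\xi_2+B\xi_3)^2+\xi_3^2+\dots+\xi_n^2.
\]
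This matrix is block diagonal, and the entries within each block commute. The block containing $B$ has
determinant $1$. So the inverse has selfadjoint entries, and $(G[B],\nu)$ is Riemannian for every $B$. For
$B=0$ it is the flat metric $\nu^2dx_1^2+dx_2^2+\dots+dx_n^2$. By Lemma \ref{locality} this has
$c_0 = \pi^{n/2}$ and $c_k=0$ for $k \geq 1$. The family has the form \eqref{family}, with
$\Lambda(v) = vS$ and $S = \xi_2'\xi_3+\xi_2\xi_3'$.

\smallskip

\emph{The signs.} Since $\nu \neq \nu\circ T$, there is an open arc $J$ with
$\nu(J)\cap\nu(TJ) = \emptyset$. Choose disjoint open subarcs $J_k$, $k\geq 1$, and non-zero real functions
$\chi_k^\pm \in C_c^\infty(J_k)$ with disjoint supports. Let $E_k \in C_c^\infty(J_k\cup TJ_k)$ be real and
equal to $1$ on $\supp\chi_k^\pm$ and on $T(\supp\chi_k^-)$. The elements
\[
v^+ = \chi_k^+, \qquad v^- = \chi_k^-U_2
\]
satisfy $E_kv^\pm E_k = v^\pm$. By Lemma \ref{Signs} (1), $(-1)^jq_j(v^+S,\be_1)>0$ for all $j \geq 1$. The
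measure $\mu_{v^-}$ is carried by pairs $(x,Tx)$ with $x \in J$. For such a pair, $\sigma_x$ and
$\sigma_{Tx}$ have the same coefficient of $\xi_2^2$ and different coefficients of $\xi_1^2$. Lemma
\ref{Signs} (2), with $\xi_2$ as the first variable, gives $(-1)^jq_j(v^-S,\be_2)<0$ for all $j \geq 1$.

\smallskip

\emph{The expansion.} Proposition \ref{Iterate} with $j_0=1$ gives $B$ with $c_k/c_0 = \gamma_k/\gamma_0$ for
all $k \geq 1$. The frequencies in \eqref{bk} lie on the first two axes, so $\delta_3$ annihilates all the
coefficients. Replace $\xi_3$ by $\kappa\xi_3$ in $\sigma$, and the volume form by $\nu/\kappa$, where
$\kappa>0$. The metric stays Riemannian. By \eqref{a2k}, every $a_{2k}$ is divided by $\kappa$. The choice
$\kappa = c_0/\gamma_0$ gives the required expansion.

\smallskip

If $\gamma_0 = \pi^{n/2}$ and all other $\gamma_k$ vanish, we can take $s$ small and then $B$ small in any given
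$C^N$ norm. Then $\kappa$ is close to $1$, and the metric is close to the standard one.

\smallskip

\emph{The curvature.} Consider one step $k$ of the construction. Its waves generate $\R^k$ as a cone, so one of
them has $q_1<0$ and comes from $v^+$. All the $\tau_d$ are positive. Hence the terms of \eqref{bk} that come from
$v^+$ add up to a function $B^+$ of $U_1$, equal to $\chi_k^+$ times a non-zero trigonometric polynomial. Choose
an open arc $J^+ \subset \supp\chi_k^+$ on which $dB^+/dx_1 \neq 0$.

\smallskip

Take $R$ at this step so large that $T^{1+m}(\supp\chi_k^-) \subset TJ$ for the frequencies $m\be_2$ that occur.
Then $C_c(J^+)$ annihilates $B-B^+$ and its derivatives on the left. By Lemma \ref{locality}, $a_2(G[B])$ agrees
on $J^+$ with the term $a_2$ of the classical metric
\[
\nu^2dx_1^2+dx_2^2+(dx_3-B^+dx_2)^2+dx_4^2+\dots+dx_n^2.
\]
Its scalar curvature is $-\frac12\nu^{-2}(dB^+/dx_1)^2$. So $a_2 \neq 0$.
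\end{proof}

\section{Arbitrary metrics on simple noncommutative tori}
\label{DenseSec}

When the entries of $G$ do not commute, \eqref{doubleint} is not available. We reduce to symbols with values in
a matrix algebra, and find the signs by a different argument.

\smallskip

Let $\sigma_0(\xi)$ be a quadratic form with selfadjoint coefficients in a matrix algebra $F$, positive and
invertible for $\xi \neq 0$. Let $e_{ab}$, $a,b \in \{0,1\}$, be the matrix units of $M_2(\C)$. For $\kappa>0$ put
\begin{equation} \label{stretch}
\sigma(\xi_1,\eta) = \sigma_0(\xi_1,\eta)\otimes e_{00}+\sigma_0(\kappa\xi_1,\eta)\otimes e_{11}.
\end{equation}
Define $q_j$ by \eqref{Hdef}, using the matrix trace $\tr$.

\begin{lemma} \label{MatrixSigns}
Let $k>n/2$. If $\kappa \neq 1$ is close enough to $1$, there are symmetric matrices $w^\pm$ with entries in
$F\otimes M_2(\C)$ such that
\[
\pm(-1)^jq_j(w^\pm,\be_1)>0, \qquad n/2<j \leq k.
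\]
\end{lemma}

\begin{proof}
Let $\Phi(\xi,p)$ be the inner integral in \eqref{Hdef}, and $V = w(\xi+p,\xi)$. By homogeneity,
\[
\int_0^\infty e^{-t}\,\Phi(\sqrt t\,\xi,\sqrt t\,p)\,\frac{dt}{t}
= \tr\big((\sigma(\xi+p)+1)^{-1}\,V\,(\sigma(\xi)+1)^{-1}\,V^*\big).
\]
Take the part of degree $2j$ in $p$ and integrate over $\xi$. For $j>n/2$ Fubini's theorem applies, and the left
side gives $\Gamma(j-n/2)\,q_j$. So it suffices to find the signs for the right side.

\smallskip

From now on the wave vector is $p\be_1$. For fixed $\eta$ write
\[
\sigma_0(y,\eta) = Zy^2+2Y(\eta)\,y+Q(\eta), \qquad \rho(y) = (\sigma_0(y,\eta)+1)^{-1}.
\]
The matrix $Z$ is positive and invertible, and the derivatives $\rho^{(i)}$ in $y$ are selfadjoint. For
$w^+ = \xi_2'\xi_2\otimes e_{00}$, integration by parts in $\xi_1$ gives
\[
\Gamma(j-n/2)\,q_j = \frac{1}{(2j)!}\int\xi_2^4\tr\big(\rho^{(2j)}\rho\big)\,d\xi
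= \frac{(-1)^j}{(2j)!}\int\xi_2^4\tr\big((\rho^{(j)})^2\big)\,d\xi,
\]
which has the required sign.

\smallskip

For the other sign we take
\[
w^-(\xi',\xi) = \Big(\tfrac{1+\kappa}{2}\,Z\,(\xi_1'\xi_2+\xi_1\xi_2')
+\xi_2'\,Y(\eta)+\xi_2\,Y(\eta')\Big)\otimes e_{01}.
\]
Put $y = \xi_1+p$, $y' = \kappa\xi_1$, $c = (\kappa-1)/2$ and $W = Z(y+y')+2Y(\eta)$. Then
$V = \xi_2(W+cpZ)\otimes e_{01}$. Since $\sigma_0(y,\eta)-\sigma_0(y',\eta) = (y-y')W$, we have
\[
\rho(y)W\rho(y') = \rho(y')W\rho(y) = \Psi, \qquad
\Psi = -\int_0^1\rho^{(1)}\big(uy+(1-u)y'\big)\,du.
\]
The trace to be integrated is therefore
\[
\xi_2^2\tr\big(\Psi\,(W+2cpZ)\big)+c^2p^2\,\xi_2^2\tr\big(\rho(y)Z\rho(y')Z\big).
\]
In the first term $W+2cpZ$ is affine in $(\xi_1,p)$. For each $u$, use $uy+(1-u)y'$ in place of $\xi_1$ as the
variable of integration. The integral converges because $\rho^{(1)}(y) = O(|y|^{-3})$, and it is affine in $p$. So
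the first term does not contribute to $q_j$, and
\[
\Gamma(j-n/2)\,q_j = \frac{c^2}{(2j-2)!}\int\xi_2^2
\tr\big(\rho^{(2j-2)}(\xi_1)\,Z\,\rho(\kappa\xi_1)\,Z\big)\,d\xi.
\]
The integrand is $O((1+|\xi|)^{-2j})$, so the integral is continuous in $\kappa$. At $\kappa=1$ it equals
\[
(-1)^{j-1}\int\xi_2^2\tr\Big(\big(Z^{1/2}\rho^{(j-1)}Z^{1/2}\big)^2\Big)\,d\xi,
\]
which is non-zero and has sign $(-1)^{j-1}$. This sign persists near $\kappa=1$ for the finitely many $j$ in
question.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DenseThm}]
A simple noncommutative torus is tracially AF in the sense of \cite{Lin}, see \cite{EE, Phi}. We need only the
following part of this property. For any finite subset and any $\eta>0$, there is a non-zero finite dimensional
$C^*$-subalgebra $F$, with unit $P$, such that
\[
\|[P,x]\|<\eta, \qquad \operatorname{dist}(PxP,F)<\eta
\]
for all $x$ in the subset. Cutting by a minimal central projection of $F$ and approximating its matrix units, we
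may assume that $F$ is a full matrix algebra contained in $\A$.

\smallskip

Apply this to the elements $\nu$ and $G^{ij}$ of a given metric. Replace each such $x$ by $x_F+(1-P)x(1-P)$, where
$x_F \in F$ is selfadjoint and close to $PxP$. For small $\eta$ the result is a metric close in norm to the given
one. The part of its symbol under $P$ is a form $\sigma_0$ with coefficients in $F$.

\smallskip

The commutant of $F$ in $P\A P$ is isomorphic to a corner of $\A$. It therefore contains mutually orthogonal
systems of matrix units $e^{(k)}_{ab}$, $a,b \in \{0,1\}$, one for each $k>n/2$. Add to the symbol the series
\[
\sum_k\big(\sigma_0(\kappa_k\xi_1,\eta)-\sigma_0(\xi_1,\eta)\big)\,e^{(k)}_{11},
\]
where $\kappa_k \neq 1$ is as in Lemma \ref{MatrixSigns}. We let $\kappa_k \to 1$ so fast that the series converges
in $\A$ and has small norm.

\smallskip

The projections $E_k = e^{(k)}_{00}+e^{(k)}_{11}$ commute with the new metric. Under $E_k$ its symbol is
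\eqref{stretch}, and $\vphi_0$ restricts to a positive multiple of $\tr$ on this copy of $F\otimes M_2(\C)$. By
Lemma \ref{MatrixSigns}, Proposition \ref{Iterate} applies to the family $G[b] = G+b$, where $b$ is a symmetric
matrix and $j_0$ is the least integer greater than $n/2$.
\end{proof}

\section{Metrics with constant local terms}
\label{LocalSec}

We now give each wave its own plane of momenta. The symmetry so obtained makes the local terms equal to their
integrals.

\begin{proof}[Proof of Theorem \ref{LocalThm}]
Assume again that $\theta_{12} \notin \Z$. For $0 \leq d \leq 2N$ put $\zeta_d = \xi_{2d+3}+i\xi_{2d+4}$. Let
$\nu=1$, and let $G$ have the symbol
\[
\sigma(\xi) = |\xi|^2+(\sqrt5-1)|\zeta_0|^2+U_1\zeta_0^2+U_1^*\bar\zeta_0^{\,2}.
\]
The block belonging to $\zeta_0$ has eigenvalues $\sqrt5\pm2$, and so determinant $1$. For $d \geq 1$ consider
\[
w_d^+(\xi',\xi) = U_2\,\zeta_d'\zeta_d, \qquad
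w_d^-(\xi',\xi) = U_2\,(\xi_2'\zeta_d+\xi_2\zeta_d').
\]
The measure $\mu_{U_2}$ is carried by the pairs $(x,Tx)$, and $\sigma_x \neq \sigma_{Tx}$ for all $x$. Lemma
\ref{Signs} (1) and (2), with $\xi_2$ as the first variable, give $\pm(-1)^jq_j(w_d^\pm,\be_2)>0$ for all
$j \geq 1$. These numbers do not depend on $d$. By Lemma \ref{Span} there are $D \leq 2N$ waves $(w_d,p_d)$, with
$w_d \in \{w_d^+,w_d^-\}$ and $p_d \in \R\be_2$ of distinct lengths, whose vectors $(q_1,\dots,q_N)$ generate $\R^N$ as
a cone.

\smallskip

Let $\vep = 1/R$, and let $W_d = U_2U^{m_d}$, which is a power of $U_2$. We define $G_{R,\tau}$ by the following
replacements in $\sigma$:
\begin{align*}
\xi_2^2 &\longmapsto \Big(\xi_2+\vep\sum_{d:\,w_d=w_d^-}\sqrt{\tau_d}\,
(W_d\zeta_d+W_d^*\bar\zeta_d)\Big)^2, \\
|\zeta_d|^2 &\longmapsto (1+4\vep^2\tau_d)^{1/2}|\zeta_d|^2
+\vep\sqrt{\tau_d}\,(W_d\zeta_d^2+W_d^*\bar\zeta_d^{\,2}) \qquad \text{if } w_d = w_d^+.
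\end{align*}
This matrix has one block with entries in $C^*(U_1)$ and one with entries in $C^*(U_2)$, each of determinant $1$. So
$(G_{R,\tau},1)$ is Riemannian. It has the form \eqref{perturb} with $l=1$. By Lemma \ref{Correct}, we can choose $R$
and $\tau$ with $c_j = \gamma_j$ for $1 \leq j \leq N$.

\smallskip

The derivations $\delta_3, \dots, \delta_n$ annihilate all the coefficients, so $\xi_3, \dots, \xi_n$ enter
\eqref{recursion} only as parameters. The automorphism $\alpha_s$ multiplies $U_1$ and each $W_d$ by a phase. This has
the same effect as a rotation $O_s$ of the planes $\zeta_0, \dots, \zeta_D$. Hence
\[
\alpha_s\big(r_j(\xi,\lambda)\big) = r_j(O_s\xi,\lambda).
\]
By \eqref{a2k}, every $a_{2k}$ is fixed by all the $\alpha_s$. It is therefore the scalar $c_k$.
\end{proof}

\section{Conclusions}
\label{ConclusionsSec}

We have found all the heat trace expansions of Riemannian metrics on a noncommutative torus of dimension at least
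three, provided the algebra is not commutative. The only condition is that the leading coefficient be positive. In
dimension two, the coefficients after the Gauss-Bonnet term are free once the conformal modulus is allowed not to
commute with the dilaton. Thus the integral of $a_4$ is not a norm of a curvature tensor, even in the dimensions where
it is one classically. Moreover, the whole sequence of integrated terms does not detect flatness.

\smallskip

The waves of the new sign are of a modular nature. In Section \ref{TwoSec} they are elements that are moved by the
modular group of the volume form. In Section \ref{DenseSec} the element $e_{01}$ intertwines the symbol with a linear
stretch of it. This is a simple instance of the twisting beyond the determinant that is discussed in \cite{CF}.

\smallskip

Our results have definite limits. They concern asymptotic expansions, and we do not claim that any of these metrics is
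isospectral to a flat one. The metrics in Theorems \ref{TwoThm} and \ref{DenseThm} are pairs $(G,\nu)$, and need not be
Riemannian in the strict sense of Section \ref{PrelSec}. In Theorem \ref{LocalThm} the dimension grows with the number
of prescribed terms. We do not know whether a curved metric on a fixed noncommutative torus can have $a_{2k}=0$ for
every $k \geq 1$.

\appendix

\section{The heat expansion}
\label{AppSec}

Formula \eqref{a2k} is the usual output of the pseudodifferential calculus of \cite{Con}. For completeness we derive it
for all our metrics by iterating the resolvent identity, as in \cite{SZ}.

\smallskip

Right multiplication by $U^m$ is unitary, and $\triangle(xU^m) = (\triangle(m)x)U^m$. Hence
\[
\Tr(a\,e^{-t\triangle}) = \sum_{m \in \Z^n}\big\langle e^{-t\triangle(m)}1,\,a^*\big\rangle.
\]
Let $\mathcal{C}$ be the boundary of the sector $|\arg(\lambda+1)| \leq \pi/4$, and let
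$\lambda \in t^{-1}\mathcal{C}$ with $t \leq 1$. Since $\triangle(\xi) \geq 0$, its resolvent has norm
$O(|\lambda|^{-1})$. The function $r_j$ is homogeneous of degree $-2-j$ in $(\xi,\sqrt\lambda)$. By \eqref{recursion},
\[
(\triangle(\xi)-\lambda)\sum_{j<N}r_j = 1+O\big((|\xi|^2+|\lambda|)^{-N/2}\big).
\]
For $N>n$, Cauchy's formula and summation over $m$ give
\[
\Tr(a\,e^{-t\triangle}) = \sum_{j<N}t^{j/2}\sum_m\vphi_0\big(a\,f_j(\sqrt t\,m)\big)+O(t^{(N-n)/2}),
\]
where $f_j(\xi) = \frac{1}{2\pi i}\int_{\mathcal{C}}e^{-\lambda}r_j(\xi,\lambda)\,d\lambda$. With the contour used in
Lemma \ref{structure} one sees that $f_j$ is a Schwartz function. It is odd when $j$ is odd. Poisson summation now
yields \eqref{heatexp} and \eqref{a2k}.

\smallskip

If $a$ is replaced by a differential operator, the vector $a^*$ is replaced by a polynomial in $m$ with coefficients in
$\A$. The same argument then gives an expansion in powers of $t$, uniformly over compact families of smooth
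coefficients. This is the form used in Lemma \ref{GB}.

\end{document}
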